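\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{slc}{Simple Loop Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\HH{\mathbb H}
\def\br{\mathbb R}
\def\bz{\mathbb Z}
\def\co{\colon\thinspace}
\def\vol{\operatorname{vol}}
\def\bu{\mathbf u}
\def\cP{\mathcal P}

\begin{document}

\title[Non-injective surfaces in hyperbolic manifolds]{Non-injective surfaces in closed hyperbolic manifolds which kill no simple closed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue of the simple loop conjecture fails for every closed hyperbolic manifold of dimension at least four. It fails even if the loop is allowed any fixed number of self-intersections.
\end{abstract}

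\maketitle

\section{Introduction}

Gabai \cite{Gabai} proved that a map between closed orientable surfaces which is not injective on fundamental groups kills an essential simple closed curve. Problem 3.96 of \cite{Kirby} proposes the same for targets of one dimension higher.

\begin{slc}
If a homomorphism from the fundamental group of a closed orientable surface to that of an orientable $3$--manifold has non-trivial kernel, then it kills an essential simple closed curve.
\end{slc}

This is known for Seifert fibered spaces \cite{Hass}, graph manifolds \cite{RW} and Sol manifolds \cite{Zemke}. With the hyperbolic case in mind, Minsky \cite{Minsky} asked whether it holds for all representations into $\mathit{PSL}(2,\mathbb C)$. Cooper and Manning \cite{CM} showed that it does not, and further examples were given by Louder \cite{Louder}, Calegari \cite{Calegari} and Mann \cite{Mann}.

These examples leave room for the hope that the conclusion is restored once the target is a cocompact lattice of hyperbolic isometries. We show that from dimension four on it is never restored.

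\begin{theorem}\label{main}
Let $M$ be a closed hyperbolic manifold of dimension $n\ge4$, and let $k\ge0$. There are a closed orientable surface $\Sigma$ and a homomorphism $\theta\co\pi_1\Sigma\to\pi_1M$ such that
\begin{enumerate}
\item $\theta$ is not injective;
\item every essential closed curve killed by $\theta$ has more than $k$ self-intersections.
\end{enumerate}
\end{theorem}

No arithmeticity or totally geodesic submanifold is assumed. The theorem does not settle the conjecture itself: the proof uses a circle of directions normal to a plane, and says nothing when $n=3$. Together with Gabai's theorem, it shows that three is the only dimension in which the question remains for any closed hyperbolic manifold.

Faraco \cite{Faraco} has constructed manifolds of each dimension $n\ge 4$ for which the analogue of the conjecture fails. Minsky and Wang \cite{MW} have found representations in higher-dimensional hyperbolic spaces which are stable along simple curves without being convex cocompact; see also \cite{RA} for $\mathit{PU}(2,1)$. We know of no earlier example whose target is a closed real hyperbolic manifold.

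The surface $\Sigma$ is made from two kinds of pieces. One is a punctured surface of genus two, which carries the kernel and is mapped close to a plane. The other is a nearly geodesic surface which leaves that plane at a right angle. To say what nearly geodesic means, fix a plane $P\subset\HH^n$ and a torsion-free cocompact lattice $\Gamma$ in $G=\mathrm{Isom}^+(\HH^n)$.

\begin{definition}
Let $X$ be $P$ or $\HH^n$. Two isometric embeddings $\Psi,\Psi'\co X\to\HH^n$ are \emph{$\eta$--close at $z$} if $d(\Psi y,\Psi'y)\le\eta$ for all $y\in X$ with $d(y,z)\le1$. Let $\Lambda$ act on $X$ by isometries preserving a convex set $Y\subset P$. An \emph{$\eta$--comparison over $Y$} for a homomorphism $\rho\co\Lambda\to\Gamma$ is a family of isometric embeddings $\Psi_z\co X\to\HH^n$, $z\in Y$, such that
\begin{itemize}
\item $\Psi_{\lambda z}\circ\lambda=\rho(\lambda)\circ\Psi_z$ for all $\lambda\in\Lambda$;
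\item $\Psi_z$ and $\Psi_{z'}$ are $\eta$--close at $z$ whenever $d(z,z')\le1$.
\end{itemize}
We take $X=P$ unless we say otherwise.
\end{definition}

A unit vector $u_0$ normal to the axis of $\gamma\in\Gamma$ determines a $\gamma$--invariant normal field $\bu$ along the axis: transport $u_0$ in parallel over one half-open period and translate by the powers of $\gamma$. The second kind of piece comes from the following theorem.

\begin{theorem}\label{through}
Let $n\ge3$ and $\eta>0$. There is $R_0$ with the following property. Suppose $\gamma\in\Gamma$ has translation length $R\ge R_0$ and holonomy within $R^{-4}$ of the identity, and let $u_0$ be a unit vector normal to its axis. Then there are a closed surface group $\Lambda<\mathrm{Isom}^+(P)$, a primitive element $\lambda\in\Lambda$, and a homomorphism $\rho\co\Lambda\to\Gamma$ with $\rho(\lambda)=\gamma$ which has an $\eta$--comparison $\Psi$ over $P$. Moreover, for every $z$ on the axis of $\lambda$, the embedding $\Psi_z$ takes the unit normal at $z$, on a fixed side of the axis, to within $\eta$ of a vector of $\bu$.
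\end{theorem}

The method behind Theorem \ref{through} is not new. Nearly geodesic surfaces were constructed by Kahn and Markovic \cite{KM} for $n=3$, by Hamenst\"adt \cite{Ham} for odd $n$, and by Kahn and Rao \cite{KR} for even $n$. Our proof follows their plan and matches pants by an isoperimetric inequality, as in \cite{KW,KR}. We give it in full because both the geodesic and the direction must be prescribed.

Attaching such surfaces to other pieces is an idea of Liu--Markovic \cite{LM} and Sun \cite{Sun}. Obtaining a kernel without short curves from a non-injective subsurface goes back to Louder \cite{Louder}. The additional point here is that a rotation of the normal bundle keeps the attached surfaces apart, even though the curve along which they are attached crosses itself many times.

\subsection{Conventions and outline}
We use the hyperboloid model, with bilinear form $\langle\ ,\ \rangle$. Fix a point $o\in P$ and an orthonormal frame $e_1,\dots,e_n$ at $o$ with $e_1,e_2$ tangent to $P$. This identifies $G$ with the oriented frame bundle. We write $O_r$ for the ball of radius $r$ about $1$ in a left-invariant Riemannian metric on $G$.

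Let $a_t$ be translation by $t$ in the direction $e_1$. Let $K=\mathit{SO}(n-1)$ be the stabilizer of $o$ and $e_1$, and let $|h|$ be the distance from $h\in K$ to $1$ in a metric invariant under translations and under conjugation by $O(n-1)$. Every non-trivial element of $\Gamma$ is conjugate in $G$ to some $a_\ell h$ with $\ell>0$ and $h\in K$, and $h$ is its \emph{holonomy}. Let $q$ be the rotation about $o$ with $qe_1=e_2$ and $qe_2=-e_1$ which fixes the other $e_i$.

Implied constants depend only on $\Gamma$, and in Section \ref{s:proof} also on $k$. Self-crossings of a geodesic are counted as pairs of parameters, so a primitive closed geodesic on a surface minimizes their number in its homotopy class.

Section \ref{s:kernel} constructs the piece that carries the kernel. Section \ref{s:comp} records two facts about comparisons. In Section \ref{s:pants} we count pairs of pants with a given cuff, and in Section \ref{s:assemble} we assemble them to prove Theorem \ref{through}. Theorem \ref{main} is proved in Section \ref{s:proof}. An appendix derives the counting statements we use from exponential mixing.

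\section{A non-injective map of a punctured surface}\label{s:kernel}

Let $A$ be a compact hyperbolic surface of genus two with one geodesic boundary component. Four disjoint geodesic arcs cut $A$ into a polygon. They can be chosen so that the dual basis $x_1,\dots,x_4$ of $F=\pi_1A$ has boundary word
\[ \partial=x_1x_2x_3x_4x_1^{-1}x_2^{-1}x_3^{-1}x_4^{-1}. \]
The cutting sequence of a geodesic in $A$ is a reduced word in this basis. Let $\ell_\partial$ be the boundary line of the universal cover which is invariant under $\partial$.

Put $E=\langle x_1,x_2,x_4\rangle$. Given a positive word $w$ in $x_1,x_2$, let $\phi\co F\to E$ be the retraction with $\phi(x_3)=w$. Its kernel is the normal closure of $x_3^{-1}w$. Set
\[ W=\phi(\partial)=x_1x_2\,w\,x_4\,x_1^{-1}x_2^{-1}w^{-1}x_4^{-1}. \]

\begin{lemma}\label{embedded}
The word $W$ is cyclically reduced and traces an embedded closed path in the abelianization $\bz^3$ of $E$.
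\end{lemma}
\begin{proof}
The path moves monotonically in one horizontal plane, steps up, returns monotonically in the next plane, and steps down.
\end{proof}

\begin{proposition}\label{kernel}
For each $k$ one can choose $w$ so that the following hold.
\begin{enumerate}
\item No primitive closed geodesic with at most $k$ self-crossings lies in $\ker\phi$.
\item Suppose a geodesic arc with at most $k$ self-crossings lifts to an arc joining distinct boundary lines $g\ell_\partial$ and $g'\ell_\partial$. Then $\phi(g^{-1}g')\notin\langle W\rangle$.
\end{enumerate}
\end{proposition}
\begin{proof}
The element $x_1^2x_2^2$ is not a proper power, and its homology class is neither zero nor primitive. So its geodesic crosses itself transversally. A geodesic segment whose cutting sequence contains $y=(x_1^2x_2^2)^m$ follows this closed geodesic closely for all but a bounded number of $m$ periods. Fix $m$ so large that any segment whose cutting sequence contains $y$ or $y^{-1}$ has more than $k$ self-crossings. Let
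\[ w=\prod_{j=1}^{N} y\,x_2x_1^{j+2}x_2. \]
Each word $x_2x_1^{j+2}x_2$ occurs only once in the cyclic word $x_3^{-1}w$, and this word has no letter in common with its inverse. Hence its pieces have length at most $|y|+2N+7$, while its length exceeds $N^2/2$. For large $N$ it satisfies the small cancellation condition $C'(1/6)$.

By Greendlinger's lemma \cite[Ch.~V, \S4]{LS}, every non-trivial reduced word in $\ker\phi$ contains more than half of a cyclic permutation of $(x_3^{-1}w)^{\pm1}$. It therefore contains a subword of $w^{\pm1}$ of length at least $|w|/5$. For large $N$ such a subword contains $y^{\pm1}$, even after two letters are removed from each end. Applied to a cyclically reduced word, this proves (1).

For (2), let $v$ be the cutting sequence of the arc. The boundary lines meeting the base polygon are the lines $p^{-1}\ell_\partial$, where $p$ is a prefix of $\partial$. So $g^{-1}g'\in\langle\partial\rangle\, p\,v\,p'^{-1}\langle\partial\rangle$ for two prefixes $p,p'$. If $\phi(g^{-1}g')\in\langle W\rangle$, then $p\,v\,p'^{-1}\partial^j\in\ker\phi$ for some $j$. This element is non-trivial because the two lines are distinct. Its reduced form is a subword of $v$ preceded and followed by subwords of powers of $\partial$. The latter never have more than two consecutive letters from $\{x_1,x_2\}^{\pm1}$. Thus $v$ contains $y^{\pm1}$, a contradiction.
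\end{proof}

\section{Comparisons}\label{s:comp}

Throughout this section $\eta$ is small. Embeddings which are $\eta$--close at one point are $O(\eta)$--close at any point a bounded distance away.

\begin{lemma}\label{tree}
Let $\Lambda$ act freely on a tree $T\subset P$ whose edges are geodesic segments, longer than a suitable absolute constant, which meet at angles at least $\pi/3$. Suppose an embedding of $X$ is assigned $\rho$--equivariantly to every vertex and edge, so that the embeddings of a vertex $z$ and an incident edge are $\eta$--close at $z$. Then $\rho$ has an $O(\eta)$--comparison over the convex hull of $T$.
\end{lemma}
\begin{proof}
Embedded paths in $T$ are quasi-geodesics with absolute constants, so the hull lies within a bounded distance of $T$. Give each point of the hull the embedding of a nearest point of $T$, chosen equivariantly. The points chosen for $z$ and $z'$ with $d(z,z')\le1$ are joined in $T$ by a path of bounded length, which meets at most one vertex.
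\end{proof}

\begin{lemma}[shadowing]\label{shadow}
Let $\Psi$ be an $\eta$--comparison over $Y$, and let $c\subset Y$ be a geodesic line, or a segment of length at least $1$.
\begin{enumerate}
\item There is a line $c^*\subset\HH^n$, the \emph{shadow} of $c$, and for each $z\in c$ an embedding $\Phi_z$ which takes $c$ into $c^*$ and is $O(\eta)$--close to $\Psi_z$ at $z$. Any two of these, $\Phi_z$ and $\Phi_{z'}$, differ by a screw motion about $c^*$ of size $O(\eta(1+d(z,z')))$.
\item If $\lambda$ translates the line $c$ by $\ell\ge1$, then $\rho(\lambda)$ has axis $c^*$ and translation length $\ell+O(\eta\ell)$. If $X=\HH^n$ and $\lambda$ has trivial holonomy, then $\rho(\lambda)$ has holonomy of size $O(\eta\ell)$.
\item Suppose two lines in $Y$ have a common perpendicular $[z_1,z_2]$ of length $b\ge1$. Then their shadows have a common perpendicular of length $b+O(\eta b)$. Its unit tangent vectors at its ends are within $O(\eta)$ of the images under $\Psi_{z_1}$ and $\Psi_{z_2}$ of those of $[z_1,z_2]$.
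\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide $c$ at intervals of length between $1/2$ and $1$, and join the corresponding points $\Psi_z(z)$. The result is a broken geodesic which bends by $O(\eta)$ at each vertex. Such a path stays $O(\eta)$--close, in the unit tangent bundle, to the geodesic $c^*$ with the same ends. So $\Psi_z$ can be adjusted by $O(\eta)$ to take $c$ into $c^*$. If $d(z,z')\le1$, the adjusted embeddings differ by a screw motion of size $O(\eta)$. Composing these screw motions gives (1).

Statement (2) follows by comparing $\Phi_{\lambda z}\circ\lambda$ with $\rho(\lambda)\circ\Phi_z$. For (3), the shadow of $[z_1,z_2]$ passes within $O(\eta)$ of the other two shadows, and is perpendicular to them up to $O(\eta)$. The common perpendicular of two lines at distance at least $1/2$ depends in a uniformly Lipschitz way on the positions of the lines near its feet.
\end{proof}

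In particular, $\rho$ is injective if every non-trivial element of $\Lambda$ has an axis in $Y$.

\section{Good pants}\label{s:pants}

In this section and the next, $n\ge3$, the number $R$ is large, and $\varepsilon=R^{-4}$. Call an element of $\Gamma$ \emph{good} if its translation length is within $\varepsilon$ of $R$ and its holonomy $h$ has $|h|\le\varepsilon$.

The \emph{perfect pair of pants} has three cuffs of length $R$. Its group is
\[ \Pi=\langle c_1,c_2,c_3\mid c_1c_2c_3=1\rangle,\qquad c_1=a_R,\qquad c_3^{-1}=a_{R/2}\,q\,a_{b_0}\,q. \]
Here $b_0=R/2+2\log2+O(e^{-R/3})$ is the length of the simple arc perpendicular to the first cuff at both ends. The feet of this arc lie midway between the feet of the seams.

A homomorphism $\rho\co\Pi\to\Gamma$ is a \emph{good pair of pants} if all three $\rho(c_i)$ are good and $\rho$ has an $R^{-2}$--comparison over the universal cover of the perfect pants. The definition is invariant under cyclic permutation of the cuffs.

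\subsection{Coordinates}
Fix a good element $\gamma=g_0a_\ell hg_0^{-1}$. Parallel transport of the frame $g_0$ identifies the unit normal bundle of its axis with $\br\times S^{n-2}$. A homomorphism with $\rho(c_1)=\gamma$ is determined by $\delta=\rho(c_3)^{-1}$, and then $\rho(c_2)^{-1}=\delta^{-1}\gamma$.

If $\delta$ moves the axis of $\gamma$ to a line at distance $b>0$, following the common perpendicular gives
\begin{equation}\label{coords}
g_0^{-1}\delta g_0=a_{s+t}k_2\cdot q\,a_b\,m\,q\cdot k_1^{-1}a_{-s},\qquad k_1,k_2,m\in K.
\end{equation}
Put $u=k_1e_2$ and $v=k_2e_2$. The perpendiculars from the axis to its images under $\delta^{-1}$ and $\delta$ begin at $(s,u)$ and $(s+t,v)$ respectively. We call $(s,u)$ the \emph{foot} of $\rho$. The elements $k_1,k_2$ may be chosen freely subject to giving $u,v$, and they then determine $m$.

Write $D_u\in O(n-1)$ for the reflection which negates $u$, and $D=D_{e_2}$. Set
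\[ \alpha=k_1^{-1}k_2m,\qquad \beta=Dm^{-1}D\,k_2^{-1}hk_1. \]
Eliminating $m$ gives
\begin{equation}\label{reflect}
k_1\beta k_1^{-1}=\tilde\alpha\cdot D_uD_vh,\qquad\text{where }\ \tilde\alpha=D_uk_1\alpha^{-1}k_1^{-1}D_u .
\end{equation}
We have $|\tilde\alpha|=|\alpha|$, and for fixed $k_1,k_2$ the map $m\mapsto\tilde\alpha$ preserves Haar measure.

\begin{lemma}\label{corner}
Suppose $t$, $\ell-t$ and $b$ are at least $R/3$. Up to errors $O(e^{-R/3})$, the elements $\delta$ and $\delta^{-1}\gamma$ have translation lengths $t+b-2\log2$ and $\ell-t+b-2\log2$, and holonomies conjugate to $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
The element $\delta$ is conjugate to $a_tk_1^{-1}k_2\cdot qa_bmq$. Conjugation by $q^2$ inverts $a_b$ and acts on $K$ as conjugation by $D$. It follows that $\delta^{-1}\gamma$ is conjugate to $a_{\ell-t}k_2^{-1}hk_1\cdot qa_bDm^{-1}Dq$.

In $\mathrm{Isom}^+(P)$ there is a Bruhat decomposition $q=n^-a_{-\log2}n^+$, with $n^\pm$ in the two horospherical subgroups. Substitute it in both products. Conjugating cyclically and moving each $n^\pm$ across an adjacent long translation makes it $O(e^{-R/3})$. Such factors change the length and holonomy by $O(e^{-R/3})$. The remaining factors commute with the translations, and their product is as stated.
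\end{proof}

\begin{lemma}\label{shape}
Let $\rho(c_1)=\gamma$.
\begin{enumerate}
\item If $\rho$ has an $\eta$--comparison $\Psi$ with $\eta\le R^{-2}$, then $|t-R/2|$, $|b-b_0|$ and $|u-v|$ are $O(R\eta)$. For $z$ on the axis of $c_1$ within distance $R$ of $o$, the embedding $\Psi_z$ is $O(R\eta)$--close at $z$ to $g_0a_sk_1|_P$.
\item Suppose $|t-R/2|\le1$, $|b-b_0|\le1$ and $|u-v|\le1/10$, and that $\delta$ and $\delta^{-1}\gamma$ are good. Then $\rho$ has an $O(\varepsilon)$--comparison.
\end{enumerate}
In particular, every good pair of pants has an $O(\varepsilon)$--comparison.
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{shadow}(3) to the axis of $c_1$ and its images under $c_3^{\pm1}$. Then apply Lemma \ref{shadow}(1) along the axis of $c_1$.

For (2), Lemma \ref{corner} gives $t=R/2+O(\varepsilon)$, $b=b_0+O(\varepsilon)$ and $|\alpha|,|\beta|=O(\varepsilon)$. By \eqref{reflect}, $|D_uD_v|=O(\varepsilon)$, so $v=u+O(\varepsilon)$. We may therefore choose $k_2$ with $|k_1^{-1}k_2|=O(\varepsilon)$. Then $|m|$ and $|k_2^{-1}hk_1|$ are $O(\varepsilon)$ too.

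The first cuff of the perfect pants and the perpendicular arc form a theta graph. Assign the frames $g_0a_sk_1$ and $g_0a_{s+t}k_2$ to its two vertices. The changes of frame along its three edges are
\[ a_tk_1^{-1}k_2,\qquad a_{\ell-t}k_2^{-1}hk_1,\qquad qa_bmq. \]
Each differs from its value for the perfect pants by right multiplication by an element of size $O(\varepsilon)$. Now apply Lemma \ref{tree} to the universal cover of the graph.
\end{proof}

\subsection{The distribution of feet}
The centralizer of $\gamma$ in $\Gamma$ is generated by an element of some length $\ell_0\le\ell$. Let $\cP(\gamma)$ be the set of good pairs of pants with $\rho(c_1)=\gamma$, modulo this centralizer. Their feet lie in the quotient $\mathcal N$ of $\br\times S^{n-2}$ by the centralizer. The map
\[ \tau(s,u)=(s+1,-u) \]
is an isometry of $\mathcal N$. Divide the fundamental domain $[0,\ell_0)\times S^{n-2}$ into \emph{cells} with sides comparable to $\varepsilon$ and diameter at most $\varepsilon/10$. We use products of intervals with radial projections of small cubes.

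\begin{proposition}\label{count}
There is a $\tau$--invariant measure $\mu$ on $\mathcal N$, whose density has maximum at most a constant times its minimum, with the following property. The number of elements of $\cP(\gamma)$ with foot in a cell $Q$ is $(1+O(e^{-\zeta R}))\mu(Q)$. Here $\zeta>0$ depends only on $\Gamma$.
\end{proposition}
\begin{proof}
By Lemma \ref{shape}, we must count the elements $\delta\in\Gamma$ with $(s,u)\in Q$ which satisfy the hypotheses of part (2) of that lemma. Let $B\subset G$ be the set defined by these conditions. Let $B_0$ be the set obtained by replacing goodness of $\delta$ and $\delta^{-1}\gamma$ with the four inequalities
\[ |t+b-2\log2-R|\le\varepsilon,\quad |\ell-t+b-2\log2-R|\le\varepsilon,\quad |\alpha|\le\varepsilon,\quad|\beta|\le\varepsilon. \]

For $\omega\in K$, let $\varphi(\omega)$ be the Haar measure of the set of $\kappa\in K$ with $|\kappa|\le\varepsilon$ and $|\kappa\omega|\le\varepsilon$. This is a class function. By \eqref{reflect} and Lemma \ref{haar},
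\[ \vol B_0=(1+O(e^{-R/3}))\,C_\gamma\int_Q\psi(u)\,ds\,du,\qquad
\psi(u)=\int_{|v-u|\le1/10}\varphi(D_uD_vh)\,dv, \]
where $C_\gamma$ is comparable to $\varepsilon^2e^{(n-1)b_0}$ and does not depend on $Q$. Define
\[ \mu=C_\gamma\psi(u)\,ds\,du/\vol(\Gamma\backslash G). \]
This descends to $\mathcal N$, because the holonomy of the centralizer commutes with $h$. It is $\tau$--invariant because $D_{-u}=D_u$.

The function $\varphi$ is $O(\varepsilon^{\dim K})$ and vanishes for $|\omega|>2\varepsilon$. It is at least a constant times $\varepsilon^{\dim K}$ for $|\omega|\le3\varepsilon/2$. Since $|h|\le\varepsilon$, it follows that $\psi$ is comparable to $\varepsilon^{\dim K+n-2}$ everywhere. In particular, $\vol B_0\ge R^{-O(1)}e^{(n-1)b_0}$.

Choose $s_0$ in the interval of $Q$, and use $g_0a_{s_0+R/2}$ and $g_0a_{s_0}$ as base frames on the left and right in \eqref{coords}. Both position coordinates are then bounded on $B$. Let $r=e^{-\zeta'R}$, with $\zeta'>0$ small. By Lemmas \ref{corner} and \ref{haar}, the sets $B^\pm$ of Lemma \ref{lattice} differ from $B_0$ only where one of the four inequalities is within $O(r)$ of equality, or where $(s,u)$ is within $O(r)$ of $\partial Q$. The difference has volume $O(re^{(n-1)b_0})$. Every element of $B$ moves $o$ by at least $R/3$, so Lemma \ref{lattice} gives the result when $\zeta'$ is small enough.
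\end{proof}

\section{Surfaces through a given geodesic}\label{s:assemble}

\begin{lemma}\label{match}
There is a permutation $\sigma$ of $\cP(\gamma)$ such that the foot of $\sigma(\rho)$ is within $\varepsilon$ of the image under $\tau$ of the foot of $\rho$.
\end{lemma}
\begin{proof}
We apply Hall's marriage theorem to two copies of $\cP(\gamma)$. It is enough to verify Hall's condition, on both sides, for subsets $\mathcal A$ with $|\mathcal A|\le0.6|\cP(\gamma)|$. The two sides are treated alike, using $\tau$ and $\tau^{-1}$.

Let $U$ be the union of the cells which contain a foot of $\mathcal A$, and let $U'$ be the $\varepsilon/2$--neighborhood of $\tau U$. Any pair of pants whose foot lies in a cell meeting $U'$ is an acceptable partner for some element of $\mathcal A$. By Proposition \ref{count}, there are at least $(1-O(e^{-\zeta R}))\mu(U')$ of these, while $|\mathcal A|\le(1+O(e^{-\zeta R}))\mu(U)$.

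If $\mu(U')\ge\frac23\mu(\mathcal N)$, we are done. Otherwise we use that $(0,\ell_0)\times S^{n-2}$, and hence $\mathcal N$, has Cheeger constant at least a constant over $R$. Since $\mu$ is $\tau$--invariant and has density comparable to a constant, we get $\mu(U')\ge(1+c\varepsilon/R)\mu(U)$ for some fixed $c>0$. The gain $c\varepsilon/R$ exceeds the exponentially small errors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{through}]
Define goodness using the translation length $R$ of the given element. For each of the finitely many conjugacy classes of good pairs of pants, take two copies of the perfect pants, one with each orientation. Give them the $O(\varepsilon)$--comparisons of Lemma \ref{shape}.

For each good conjugacy class, Lemma \ref{match} matches the cuffs in that class on the positive copies with those on the negative copies. (Apply it once for each of the three cuff labels.) Glue matched cuffs isometrically, so that the foot of the negative copy lies one unit beyond that of the positive copy. The result is a closed oriented hyperbolic surface made of perfect pants, in which every cuff has shear $1$ in the same sense.

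Let $P/\Lambda$ be a component. Its universal cover is a tree of lifted pants. Assign to one of them a representative of its conjugacy class, with its comparison. Then proceed across the tree. Each neighbor receives the unique $\Gamma$--translate of its own data which has the same cuff element and whose foot is within $\varepsilon$ of the position required by $\tau^{\pm1}$. By uniqueness, the assignment is equivariant under a homomorphism $\rho\co\Lambda\to\Gamma$.

By Lemma \ref{shape}(1), the comparisons on the two sides of a lifted cuff are $O(R\varepsilon)$--close along one period, and hence along the whole line. In a surface made of perfect pants with shear $1$, a geodesic segment of unit length crosses $O(R)$ cuffs \cite[\S2]{KM}. So the comparisons combine to give an $O(R^2\varepsilon)$--comparison over $P$.

Finally, Proposition \ref{count} shows that every cell contains a foot. Thus some good pair of pants with cuff $\gamma$ has its foot within $\varepsilon$ of $u_0$. Take the component which contains its positive copy, start the construction there, and let $\lambda$ be that cuff. The assertion about $\bu$ follows from Lemma \ref{shape}(1). All errors are $O(R^{-2})$, and so are less than $\eta$ for large $R$.
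\end{proof}

\section{Keeping the surfaces apart}\label{s:proof}

From now on $n\ge4$. Passing to a double cover if necessary, we assume that $M=\Gamma\backslash\HH^n$ is orientable. Fix $k$, and take $\phi$ and $W$ from Proposition \ref{kernel}.

\subsection{Disjoint half-spaces}
Let $\nu$ be a unit tangent vector at $p$. Let $H(\nu,s)$ be the closed half-space which contains the end of the ray from $\nu$, and whose boundary meets this ray perpendicularly at distance $s$ from $p$.

\begin{lemma}\label{halfspace}
For each $\kappa>0$ there is $s_0\ge1$ with the following property. If unit vectors $\nu,\nu'$ at $p,p'$ satisfy
\begin{equation}\label{apart}
-\langle p+\nu,\,p'+\nu'\rangle\ge\kappa\cosh d(p,p'),
\end{equation}
then $H(\nu,s)$ and $H(\nu',t)$ are disjoint for all $s,t\ge s_0$.
\end{lemma}
\begin{proof}
The unit normal $N_s$ of $H(\nu,s)$ is given by $2N_s=e^s(p+\nu)-e^{-s}(p-\nu)$, and likewise for $N'_t$. Each product $\langle p\pm\nu,p'\pm\nu'\rangle$ has absolute value at most $4\cosh d(p,p')$. Hence
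\[ 4\langle N_s,N'_t\rangle\le-e^{s+t}\bigl(\kappa-12e^{-2s_0}\bigr)\cosh d(p,p'). \]
For large $s_0$ this is less than $-4$, so the bounding hyperplanes are disjoint for all $s,t\ge s_0$. As $s,t\to\infty$, the half-spaces shrink to distinct ideal points. By continuity they are disjoint throughout.
\end{proof}

\subsection{A free group with a rotating normal bundle}
Choose a homomorphism $\chi\co E\to\br/2\pi\bz$ which is injective on the abelianization. Then $\chi(W)=0$. By Lemma \ref{embedded}, the prefixes $p_0,\dots,p_{|W|-1}$ of $W$ have distinct images under $\chi$. Let $\omega\in(0,\pi/2]$ be a lower bound for the distances between these images, and put $\kappa=(1-\cos\omega)/2$.

Take three lines in $P$ through $o$, at mutual angles $\pi/3$, and a large number $L$. Let each generator $x_i$ of $E$ act on $\HH^n$ as translation by $L$ along one of these lines, composed with the rotation by $\chi(x_i)$ of the plane spanned by $e_3,e_4$. These rotations fix $P$ pointwise and commute with the translations. The Cayley tree $T$ of $E$ sits in $P$, with edges of length $L$.

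The element $W$ acts as a pure translation along a line $c\subset P$, with translation length comparable to $L$. We equip $c$ with the constant normal field $e_3$. Its translate $ec$, for $e\in E$, then carries the field obtained by rotating $e_3$ through $\chi(e)$.

\begin{lemma}\label{rotated}
Let $L$ be large and $e\in E\setminus\langle W\rangle$. If $d(c,ec)\le10$, then $\chi(e)$ is at distance at least $\omega$ from $0$.
\end{lemma}
\begin{proof}
The line $c$ lies within a distance independent of $L$ of the axis of $W$ in $T$. Disjoint subtrees of $T$ are at distance at least $L-O(1)$ in $P$. So the axis of $W$ in $T$ shares a vertex with its image under $e$. This means that $e\in\langle W\rangle p_ip_j^{-1}\langle W\rangle$ for some $i,j$, and $i\ne j$ because $e\notin\langle W\rangle$. Thus $\chi(e)=\chi(p_i)-\chi(p_j)$.
\end{proof}

We now move this picture into $\Gamma$. Put $r=L^{-6}$. Lemma \ref{lattice}, applied with radius $r/2$, shows that for large $L$ each set $O_rx_iO_r$ contains an element $g_ix_ig_i'$ of $\Gamma$, with $g_i,g_i'\in O_r$. Define $\rho_0\co E\to\Gamma$ by $\rho_0(x_i)=g_ix_ig_i'$.

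Assign the identity to the vertex $o$ and $g_i$ to the edge $[o,x_io]$, and extend equivariantly. By Lemma \ref{tree}, $\rho_0$ has an $O(L^{-6})$--comparison $\Psi^0$ over the convex hull of $T$, with $X=\HH^n$. In particular $\rho_0$ is injective.

Let $\gamma=\rho_0(W)$. By Lemma \ref{shadow}(2), its translation length $R$ is comparable to $L$ and its holonomy is $O(L^{-5})$. So for large $L$ it satisfies the hypotheses of Theorem \ref{through}. Choose a unit normal $u_0$ to its axis within $O(L^{-6})$ of the image of $e_3$ under $\Psi^0_z$, for some $z\in c$. By Lemma \ref{shadow}(1), every vector of the resulting field $\bu$ is within $O(L^{-5})$ of such an image.

\begin{lemma}\label{separated}
There is $\eta_0>0$ such that the following holds for all large $L$. Let $e\in E\setminus\langle W\rangle$, and let $\nu,\nu'$ be unit vectors within $\eta_0$ of vectors of $\bu$ and $\rho_0(e)\bu$ respectively. Then $\nu,\nu'$ satisfy \eqref{apart}, and so do $-\nu,-\nu'$.
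\end{lemma}
\begin{proof}
There are points $z\in c$ and $z'\in ec$ such that $\nu$ and $\nu'$ are within $2\eta_0$ of the images, under $\Psi^0_z$ and $\Psi^0_{z'}$, of the model normal vectors at $z$ and $z'$.

Suppose $d(z,z')\le10$. For the model vectors, with either common sign, the left side of \eqref{apart} is
\[ \cosh d(z,z')-\cos\chi(e)\ge2\kappa\cosh d(z,z'), \]
by Lemma \ref{rotated}. The actual pair is congruent to the model pair up to an error $O(\eta_0)$. So \eqref{apart} holds when $\eta_0$ is small.

Suppose $d(z,z')>10$. The model vectors are perpendicular to $[z,z']$. By Lemma \ref{shadow}(1), the base points $p,p'$ of $\nu,\nu'$ are at distance at least $9$, and both vectors make angle $\pi/2+O(\eta_0)$ with $[p,p']$. The left side of \eqref{apart} is then at least $(1-O(\eta_0))\cosh d(p,p')-1$. This suffices, since $\kappa\le1/2$.
\end{proof}

\subsection{The closed surface}
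\begin{proof}[Proof of Theorem \ref{main}]
Let $s_0$ be given by Lemma \ref{halfspace}. Choose $\eta$ much smaller than $\eta_0$, and then choose $L$ large. Apply Theorem \ref{through} to $\gamma$ and $u_0$, obtaining $\rho_1\co\Lambda\to\Gamma$ and $\lambda\in\Lambda$.

Only finitely many double cosets of $\langle\lambda\rangle$ move the axis of $\lambda$ by less than $4s_0$. Cyclic subgroups of surface groups are separable \cite{Scott}. So, after replacing $\Lambda$ by a subgroup of finite index containing $\lambda$, we may assume that distinct translates of this axis are at distance at least $4s_0$. The comparison is unchanged, and $\lambda$ is a simple closed geodesic on $P/\Lambda$.

Cut $P/\Lambda$ along $\lambda$, and attach a copy of $A$ to each of the two new boundary circles. Let $\Sigma$ be a component of the result. It is closed and orientable. Let $\Sigma_1\subset\Sigma$ be the part which comes from $P/\Lambda$. Since $\rho_0\phi(\partial)=\gamma=\rho_1(\lambda)$, the homomorphisms $\rho_1$ and $\rho_0\phi$ agree along the attaching circles. Together they define $\theta\co\pi_1\Sigma\to\Gamma$. The non-trivial element $x_3^{-1}w\in\pi_1A$ lies in its kernel, which proves (1).

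For (2), give $\Sigma$ a hyperbolic metric which restricts to the metric of Section \ref{s:kernel} on each copy of $A$. Since $\Gamma$ is torsion-free, it suffices to show that $\theta$ does not kill a primitive closed geodesic $\xi$ with at most $k$ self-crossings. If $\xi\subset\Sigma_1$, this holds because $\rho_1$ is injective. If $\xi$ lies in a copy of $A$, it holds by Proposition \ref{kernel}(1) and the injectivity of $\rho_0$.

Otherwise a lift of $\xi$ to the universal cover of $\Sigma$ passes alternately through lifts of $\Sigma_1$ and of copies of $A$. Every lift of an attaching circle has a stabilizer whose image under $\theta$ has an axis in $\HH^n$. The $j$th passage through a lift of $\Sigma_1$ joins two distinct such lines. Let $\sigma_j$ be the common perpendicular of the corresponding axes, oriented in the direction of travel. By Lemma \ref{shadow}(3), it has length at least $2s_0$. Let $H_j$ be the closed half-space which is bounded by the perpendicular bisector of $\sigma_j$ and contains its terminal point.

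We claim that $H_{j+1}$ lies in the interior of $H_j$. Between the two passages, $\xi$ crosses a copy of $A$ in a geodesic arc with at most $k$ self-crossings. By Proposition \ref{kernel}(2), after translating by an element of $\Gamma$, the segment $\sigma_j$ ends on the axis of $\gamma$ and $\sigma_{j+1}$ begins on its image under $\rho_0(e)$, for some $e\in E\setminus\langle W\rangle$.

Let $\nu$ point back along $\sigma_j$ from its terminal point, and let $\nu'$ point along $\sigma_{j+1}$ from its initial point. By Lemma \ref{shadow}(3) and Theorem \ref{through}, these vectors are within $O(\eta)$ of vectors of $\pm\bu$ and $\pm\rho_0(e)\bu$. The sign records the side of $\lambda$ to which this copy of $A$ is attached, so it is the same for both. Lemmas \ref{separated} and \ref{halfspace} now show that $H_{j+1}$ is disjoint from the closure of the complement of $H_j$. This proves the claim.

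If $\xi$ makes $m\ge1$ passages through $\Sigma_1$ in one period, then $\theta(\xi)H_0=H_m$ is a proper subset of $H_0$. Hence $\theta(\xi)\ne1$.
\end{proof}

The hypothesis $n\ge4$ was used only to define the rotations $\chi$. When $n=3$, half-planes erected on the same side of $P$ over two crossing translates of $c$ meet along a ray, and Lemma \ref{separated} has no counterpart.

\section{Appendix: Counting in $G$}

The frame bundle of $M$ is exponentially mixing \cite{Moore}. That is, there are $\zeta_0>0$ and $N_0$ such that, for smooth functions $f,f'$ on $\Gamma\backslash G$ and $g\in G$,
\[ \int f(y)f'(yg)\,dy=\frac1V\int f\int f'+O\bigl(\|f\|_{C^{N_0}}\|f'\|_{C^{N_0}}e^{-\zeta_0d(o,go)}\bigr), \]
where $V=\vol(\Gamma\backslash G)$.

\begin{lemma}\label{lattice}
There is $N_1$ with the following property. Let $B\subset G$ be a Borel set whose elements all move $o$ by at least $T_0$. For small $r$, put $B^+=O_rBO_r$ and $B^-=\{g\mid O_rgO_r\subset B\}$. Then, uniformly in $y,y'\in G$,
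\[ (1-\epsilon)\vol B^-\le V\,|\Gamma\cap yBy'^{-1}|\le(1+\epsilon)\vol B^+,\qquad \epsilon=O(r^{-N_1}e^{-\zeta_0T_0}). \]
\end{lemma}
\begin{proof}
Let $f\ge0$ be a bump function of integral $1$ supported in $O_r$, whose derivatives are bounded by powers of $1/r$. Place copies of it at $\Gamma y$ and $\Gamma y'$. Integrate their correlation over $g\in B^\pm$ and unfold. This gives
\[ \sum_{\delta\in\Gamma}\iint f(g_1)f(g_2)\,\mathbf 1_{B^\pm}(g_1^{-1}y^{-1}\delta y'g_2)\,dg_1\,dg_2. \]
For $B^+$, every $\delta\in yBy'^{-1}$ contributes $1$. For $B^-$, only such $\delta$ contribute, and each contributes at most $1$. Mixing estimates both integrals.
\end{proof}

\begin{lemma}\label{haar}
In the coordinates \eqref{coords}, for $b\ge1$, Haar measure on $G$ is a constant times
\[ e^{(n-1)b}\,(1+O(e^{-b}))\,ds\,du\,dt\,dv\,db\,dm. \]
If $s$ and $t$ are bounded, multiplying on either side by an element of $O_r$ changes the coordinates by $O(r)$, for suitable choices of $k_1,k_2$.
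\end{lemma}
\begin{proof}
Let $\mathfrak s$ be the Lie algebra of the group $\{a_tk\mid t\in\br,\ k\in K\}$. Identify $\mathfrak g/\mathfrak s$ with the sum $\mathfrak n^+\oplus\mathfrak n^-$ of the horospherical subalgebras. The coordinates $b,m$ account for $\mathfrak s$. The two feet account for the images in $\mathfrak g/\mathfrak s$ of $\mathrm{Ad}(q^{-1})\mathfrak s$ and $\mathrm{Ad}(a_bmq)\mathfrak s$.

The image of $\mathrm{Ad}(q^{\pm1})\mathfrak s$ has dimension $n-1$ and projects isomorphically to each of $\mathfrak n^\pm$. The map $\mathrm{Ad}(a_bm)$ is orthogonal on each of $\mathfrak n^\pm$ up to scalar factors $e^b$ and $e^{-b}$. The Jacobian is therefore a constant times $e^{(n-1)b}(1+O(e^{-b}))$, and the constant does not depend on $m$.

The last assertion is the Lipschitz dependence of a common perpendicular on the two lines, together with the corresponding dependence of parallel transport along it.
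\end{proof}

\begin{thebibliography}{99}

\bibitem{Calegari}
D.~Calegari. Certifying incompressibility of noninjective surfaces with scl. \emph{Pacific J. Math.}, 262:257--262, 2013.

\bibitem{CM}
D.~Cooper and J.~F. Manning. Non-faithful representations of surface groups into $\mathit{SL}(2,\mathbb C)$ which kill no simple closed curve. \emph{Geom. Dedicata}, 177:165--187, 2015.

\bibitem{Faraco}
G.~Faraco. Counterexamples to the simple loop conjecture in higher-dimension. Preprint, 2023.

\bibitem{Gabai}
D.~Gabai. The simple loop conjecture. \emph{J. Differential Geom.}, 21:143--149, 1985.

\bibitem{Ham}
U.~Hamenst\"adt. Incompressible surfaces in rank one locally symmetric spaces. \emph{Geom. Funct. Anal.}, 25:815--859, 2015.

\bibitem{Hass}
J.~Hass. Minimal surfaces in manifolds with $S^1$ actions and the simple loop conjecture for Seifert fibered spaces. \emph{Proc. Amer. Math. Soc.}, 99:383--388, 1987.

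\bibitem{KM}
J.~Kahn and V.~Markovic. Immersing almost geodesic surfaces in a closed hyperbolic three manifold. \emph{Ann. of Math. (2)}, 175:1127--1190, 2012.

\bibitem{KR}
J.~Kahn and Z.~Rao. Surface subgroups for cocompact lattices of isometries of $\HH^{2n}$. Preprint, 2024.

\bibitem{KW}
J.~Kahn and A.~Wright. Nearly Fuchsian surface subgroups of finite covolume Kleinian groups. \emph{Duke Math. J.}, 170:503--573, 2021.

\bibitem{Kirby}
R.~Kirby, editor. Problems in low-dimensional topology. In \emph{Geometric topology (Athens, GA, 1993)}, pages 35--473. Amer. Math. Soc., 1997.

\bibitem{LM}
Y.~Liu and V.~Markovic. Homology of curves and surfaces in closed hyperbolic 3-manifolds. \emph{Duke Math. J.}, 164:2723--2808, 2015.

\bibitem{Louder}
L.~Louder. Simple loop conjecture for limit groups. \url{arXiv:1106.1350}.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial group theory}. Springer-Verlag, 1977.

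\bibitem{Mann}
K.~Mann. A counterexample to the simple loop conjecture for $\mathrm{PSL}(2,\br)$. \url{arXiv:1210.3203}.

\bibitem{Minsky}
Y.~N. Minsky. Short geodesics and end invariants. \emph{RIMS K\^oky\^uroku}, 1153:1--19, 2000.

\bibitem{MW}
Y.~Minsky and T.~Wang. Ending currents of hyperbolic group actions. \url{arXiv:2610.18887}.

\bibitem{Moore}
C.~C. Moore. Exponential decay of correlation coefficients for geodesic flows. In \emph{Group representations, ergodic theory, operator algebras, and mathematical physics}, pages 163--181. Springer, 1987.

\bibitem{RA}
U.~Remfort-Aurat. Simple-stable representations of surface groups in $\mathrm{PU}(2,1)$. \url{arXiv:2605.28891}.

\bibitem{RW}
J.~H. Rubinstein and S.~Wang. $\pi_1$-injective surfaces in graph manifolds. \emph{Comment. Math. Helv.}, 73:499--515, 1998.

\bibitem{Scott}
P.~Scott. Subgroups of surface groups are almost geometric. \emph{J. London Math. Soc. (2)}, 17:555--565, 1978; correction, 32:217--220, 1985.

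\bibitem{Sun}
H.~Sun. Virtual homological torsion of closed hyperbolic 3-manifolds. \emph{J. Differential Geom.}, 100:547--583, 2015.

\bibitem{Zemke}
D.~Zemke. The simple loop conjecture for 3-manifolds modeled on Sol. \emph{Algebr. Geom. Topol.}, 16:3051--3071, 2016.

\end{thebibliography}
\end{document}
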